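\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Randomization and Efficiency without Welfare Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the result of Arieli, Babichenko, Jain, and Smorodinsky that, for generic payoffs, ex-ante efficient outcomes involve little randomization when states are finite and none when the prior is nonatomic. Both statements follow from one observation: if an outcome for $k$ players admits $k$ reversible shifts of probability with linearly independent payoff effects, then some combination of the shifts benefits everyone. The proof uses no supporting hyperplane, Aumann integral, or Fubini argument. It also covers weakly efficient outcomes and, with a nonatomic prior, leaves only countably many exceptional payoff profiles on each line in a fixed direction.
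\end{abstract}

\section{Introduction}

Lotteries are a standard way to provide incentives, and it is natural to ask when they can be used without a loss of welfare. \citet{ABJS} show that this is rarely possible. With $k$ players, a finite state space $\Omega$, and generic payoffs, an ex-ante efficient outcome gives positive probability to fewer than $k+|\Omega|$ state--action pairs. With a nonatomic prior and generic payoffs, it almost never randomizes.

Their proofs go through welfare weights. They support the set of feasible ex-ante payoffs by a hyperplane, show that its normal supports the outcome state by state, and then rule out the resulting ties between actions. With a nonatomic prior, the first two steps use properties of the Aumann integral. The third uses a measure-preserving map onto a cube, a random matrix built from $k$ independent states, and Fubini's theorem.

We construct the Pareto improvement directly. Where an outcome mixes two actions, probability can be shifted between them in either direction. If $k$ such shifts have independent effects on the payoff vector, then solving one linear system gives every player the same positive gain (Proposition~\ref{prop:shifts}). Efficiency therefore forces a $k\times k$ determinant to vanish.

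With finitely many states, this determinant is a nonzero polynomial in the payoffs, and the result follows (Theorem~\ref{thm:finite}). With a nonatomic prior, we move the payoffs along a line and use the same $k$ functions to perturb payoffs and to shift probability. The determinant is then a polynomial of degree $k$ on the line, because its leading coefficient is a nonzero multiple of a Gram determinant. So at most $k$ points of the line allow efficient mixing of two given actions throughout a given event of positive probability, and a pigeonhole argument completes the proof (Theorem~\ref{thm:infinite}). Most of the simplification is in this second case.

\paragraph{Related Literature:}
The two genericity results are due to \citet{ABJS}, and theirs are the only earlier proofs we know. We keep two of their ideas. One is the generic independence of payoff differences in the finite model. The other is to perturb payoffs by $\lambda c_aT(\omega)$, for a suitable $\mathbb R^k$-valued function $T$, and to examine the leading coefficient of a determinant in $\lambda$; they refer to \citet{JSY} for a similar scalar perturbation. Our contribution is to apply these ideas to shifts of probability, and to replace their sampling argument with a Gram matrix and a count.

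Proposition~\ref{prop:shifts} is a form of the classical first-order condition that payoff gradients are dependent at an interior Pareto optimum; see \citet{Dubey} for its use in games. \citet{RSY} count two-sided perturbations of a mixed Nash equilibrium to find correlated equilibria that improve on it. Perturbing a function on a set where it stays away from its bounds is the device in the proof of Lyapunov's theorem by \citet{Lindenstrauss}. Polynomial perturbations are standard in the theory of prevalence \citep{HSY}; \citet{Nehzati} gives a recent application to games.

Section~\ref{sec:model} sets up the model and proves the observation about shifts. Sections~\ref{sec:finite} and~\ref{sec:infinite} prove the two theorems. Section~\ref{sec:application} draws a consequence for continuous and polynomial payoffs, and Section~\ref{sec:conclusion} closes. The Appendix checks that the exceptional set is Borel.

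\section{Model and Shifts of Probability}
\label{sec:model}

Fix $k\geq2$ players, a finite action set $A$ with $|A|\geq 2$, and a state space $\Omega$ with prior $p$. A \emph{payoff profile} is a bounded measurable map $u\colon\Omega\times A\to\mathbb R^k$, and $\mathcal U$ is the space of such maps with the supremum norm. An \emph{outcome} $\mu$ assigns, measurably, a lottery $\mu(\omega)\in\Delta(A)$ to each state. Its ex-ante payoff vector is
\[
u(\mu):=\int_\Omega\sum_{a\in A}\mu(a\mid\omega)\,u(\omega,a)\,dp(\omega).
\]
Vectors are columns, and $\mathbb I_S$ is the indicator of an event $S$.

\begin{definition}
An outcome $\mu$ is \textbf{efficient} if no outcome $\nu$ has $u(\nu)\geq u(\mu)$ and $u(\nu)\neq u(\mu)$. It is \textbf{weakly efficient} if no outcome gives every player a strictly higher ex-ante payoff.
\end{definition}

Efficient outcomes are weakly efficient, so all the restrictions below apply to them.

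\begin{definition}
A \textbf{shift} $(a,b,f)$ consists of two distinct actions and a bounded measurable function $f\colon\Omega\to\mathbb R$. It is \textbf{available} at $\mu$ if $\mu(a\mid\cdot)$ and $\mu(b\mid\cdot)$ are bounded away from zero on $\{f\neq0\}$. Its \textbf{effect} is the vector
\[
\int_\Omega f(\omega)\bigl(u(\omega,a)-u(\omega,b)\bigr)\,dp(\omega)\in\mathbb R^k.
\]
\end{definition}

A shift moves mass $f(\omega)$, which may be negative, from $b$ to $a$ in state $\omega$. Whether it is available does not depend on the payoffs.

\begin{proposition}
\label{prop:shifts}
Any $k$ shifts available at a weakly efficient outcome have linearly dependent effects.
\end{proposition}

\begin{proof}
Suppose the shifts $(a_j,b_j,f_j)$, $j=1,\dots,k$, are available at $\mu$ and have independent effects $y_1,\dots,y_k$. Solve $\sum_j x_jy_j=(1,\dots,1)^\top$ and, writing $\delta_a$ for the point mass at $a$, set
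\[
\nu(\omega):=\mu(\omega)+\varepsilon\sum_{j=1}^k x_jf_j(\omega)\,(\delta_{a_j}-\delta_{b_j}).
\]
The coordinates of $\nu(\omega)$ sum to one. The probabilities that change are bounded away from zero and the $f_j$ are bounded, so $\nu$ is an outcome for small $\varepsilon>0$. It gives every player $\varepsilon$ more than $\mu$ does.
\end{proof}

\begin{example}
Take two players and two equally likely states. Action $b$ always pays $(0,0)$, while action $a$ pays $(2,-1)$ in one state and $(-1,2)$ in the other. Let $\mu$ toss a fair coin in both states. A change in a single state hurts one of the players. However, the two statewise shifts have independent effects, and moving mass $\varepsilon$ to $a$ in both states raises each payoff by $\varepsilon/2$.
\end{example}

\section{Efficiency with Finitely Many States}
\label{sec:finite}

Let $\Omega$ be finite and let $p$ have full support. Write $|\mu(\omega)|$ for the number of actions in the support of $\mu(\omega)$. In this section, \emph{generically} means for Lebesgue-almost every $u\in\mathcal U=\mathbb R^{k|\Omega||A|}$. Each action used in a state beyond the first provides one available shift, and this gives Theorem~1 of \citet{ABJS}.

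\begin{theorem}
\label{thm:finite}
Generically, every weakly efficient outcome $\mu$ satisfies
\[
\sum_{\omega\in\Omega}|\mu(\omega)|<k+|\Omega|.
\]
\end{theorem}

\begin{proof}
Suppose a weakly efficient $\mu$ violates the bound. Set aside one action $b(\omega)$ from the support in each state. There remain $k$ distinct pairs $(\omega_j,a_j)$ with $\mu(a_j\mid\omega_j)>0$ and $a_j\neq b(\omega_j)$. The shifts $\bigl(a_j,b(\omega_j),\mathbb I_{\{\omega_j\}}/p(\omega_j)\bigr)$ are available, so Proposition~\ref{prop:shifts} gives
\[
\det\Bigl[u(\omega_j,a_j)-u\bigl(\omega_j,b(\omega_j)\bigr)\Bigr]_{j=1}^k=0.
\]
The left side is a nonzero polynomial in $u$: it equals one when each $u(\omega_j,a_j)$ is the $j$th unit vector and all other payoffs vanish. Its zero set is therefore null. Only finitely many such polynomials arise, since $\Omega$ and $A$ are finite.
\end{proof}

\section{Efficiency with a Nonatomic Prior}
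\label{sec:infinite}

Now let $p$ be a nonatomic Borel probability measure on a compact set $\Omega\subseteq\mathbb R^d$. Here \emph{generically} means on a prevalent subset of $\mathcal U$. Recall that a Borel set $\mathcal B\subseteq\mathcal U$ is \emph{finitely shy} if, for some nonzero finite-dimensional subspace $V$, it meets every translate of $V$ in a Lebesgue-null set. Its complement is then \emph{finitely prevalent}, which is a special case of prevalence \citep{HSY,AZ}.

Fix a bounded Borel injection $t\colon\Omega\to\mathbb R$.\footnote{For instance, rescale $\Omega$ into $[0,1)^d$, interleave the binary digits of the coordinates of $\omega$ into one sequence $z_1,z_2,\dots$, and put $t(\omega)=\sum_n3^{-n}z_n$.} We use injectivity only to know that the level sets of $t$ are $p$-null. Label the actions by distinct real numbers $c_a$, and put
\[
T(\omega):=\bigl(1,t(\omega),\dots,t(\omega)^{k-1}\bigr)^\top,
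\qquad
v(\omega,a):=c_aT(\omega).
\]
The next statement contains Theorem~2 of \citet{ABJS}.

\begin{theorem}
\label{thm:infinite}
For every $u\in\mathcal U$ and all but countably many $\lambda\in\mathbb R$, every outcome that is weakly efficient for $u+\lambda v$ is pure $p$-almost surely. In particular, generically, all weakly efficient outcomes are pure $p$-almost surely.
\end{theorem}

\begin{proof}
Fix $u$ and two distinct actions $a,b$. Call $\lambda$ \emph{exceptional} if some outcome $\mu_\lambda$, weakly efficient for $u+\lambda v$, has both $a$ and $b$ in its support on an event of positive probability. Since $A$ is finite, it suffices to show that countably many $\lambda$ at most are exceptional. For each of them, choose an event $S_\lambda$ of positive probability on which $\mu_\lambda(a\mid\cdot)$ and $\mu_\lambda(b\mid\cdot)$ are bounded away from zero.

We claim that, for any $k+1$ distinct exceptional values, the intersection $S$ of the events $S_\lambda$ is null. The $k$ shifts $(a,b,t^j\mathbb I_S)$, $j=0,\dots,k-1$, are available at each of the $k+1$ outcomes $\mu_\lambda$. Under $u+\lambda v$, their effects are the columns of $D+\lambda(c_a-c_b)G$, where
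\[
D:=\int_S\bigl(u(\cdot,a)-u(\cdot,b)\bigr)T^\top dp,
\qquad
G:=\int_S TT^\top dp.
\]
By Proposition~\ref{prop:shifts}, the polynomial $\det\bigl(D+\lambda(c_a-c_b)G\bigr)$, of degree at most $k$, has $k+1$ roots. Hence its coefficient of $\lambda^k$, which is $(c_a-c_b)^k\det G$, is zero. Taking $x\neq0$ with $Gx=0$, we get
\[
\int_S(x^\top T)^2\,dp=x^\top Gx=0.
\]
But $x^\top T$ is a nonzero polynomial in $t$, so it is nonzero almost surely. Thus $p(S)=0$, as claimed.

For any finite set $\Lambda$ of exceptional values, the claim gives $\sum_{\lambda\in\Lambda}\mathbb I_{S_\lambda}\leq k$ almost surely, and so
\[
\sum_{\lambda\in\Lambda}p(S_\lambda)\leq k.
\]
For each integer $m\geq1$, then, at most $km$ exceptional values have $p(S_\lambda)\geq1/m$. This proves the first assertion.

Let $\mathcal B$ be the set of profiles with a weakly efficient outcome that is not pure almost surely. We have shown that $\mathcal B$ meets every translate of $\mathbb Rv$ in a countable set. It is Borel by the Appendix, and therefore finitely shy.\footnote{\citet{ABJS} define finite shyness without asking that the set be Borel. Under their definition, the Appendix is not needed.}
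\end{proof}

\section{Application to Continuous and Polynomial Payoffs}
\label{sec:application}

A property that is generic among measurable payoffs need not be generic in a smaller class. Our proof applies to smaller classes because it asks so little of $t$.

\begin{corollary}
In the setting of Section~\ref{sec:infinite}, all weakly efficient outcomes are pure almost surely for a finitely prevalent subset of the continuous payoff profiles. For each $r\geq k-1$, the same holds for Lebesgue-almost every profile that is polynomial of degree at most $r$ in the state.
\end{corollary}

\begin{proof}
Two independent draws $\omega,\omega'$ from $p$ differ almost surely. By Fubini's theorem, for almost every $\theta\in\mathbb R^d$ we then have $\theta^\top\omega\neq\theta^\top\omega'$ almost surely. For such a $\theta$, the function $t(\omega)=\theta^\top\omega$ has null level sets, so it can be used in Theorem~\ref{thm:infinite}. The resulting $v$ is a polynomial of degree at most $k-1$ and belongs to both spaces. Hence $\mathcal B$ meets each space in a finitely shy subset of that space. In finite dimensions, such a subset is Lebesgue-null, again by Fubini's theorem.
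\end{proof}

The degree $k-1$ cannot be lowered to $k-2$. Take $\Omega=[0,1]$, the uniform prior, and $A=\{a,b\}$. The $k$ differences $u_i(\cdot,a)-u_i(\cdot,b)$ then lie in a space of dimension $k-1$. For a nonempty open set of profiles, they are the vertices of a simplex with the origin in its interior, so some combination of them with strictly positive weights vanishes. All outcomes then have the same weighted payoff, and all are efficient.

\section{Conclusion}
\label{sec:conclusion}

An outcome that randomizes can be adjusted in both directions, and $k$ independent adjustments are enough to benefit $k$ players at once. With finitely many states, counting these adjustments gives the bound on supports. With a nonatomic prior, mixing on a single event of positive probability already provides $k$ of them, and a Gram determinant shows that they are generically independent.

\appendix
\section{Appendix}

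\subsection{Measurability of the exceptional set in Theorem~\ref{thm:infinite}}

For distinct actions $a,b$ and an integer $m\geq1$, let $K$ be the set of outcomes with
\[
\int_\Omega\min\{\mu(a\mid\omega),\mu(b\mid\omega)\}\,dp(\omega)\geq\frac1m,
\]
and let $\mathcal B_{a,b,m}$ be the set of profiles for which some outcome in $K$ is weakly efficient. Since $\mathcal B$ is the countable union of the sets $\mathcal B_{a,b,m}$, it suffices to show that each is closed.

Identify outcomes that agree almost surely. Then $K$ is a bounded, closed, convex subset of the Hilbert space $L^2(p;\mathbb R^A)$, so every sequence in $K$ has a subsequence that converges weakly to a point of $K$. Let $u^n\to u$ uniformly, and let $\mu^n\in K$ be weakly efficient for $u^n$. Pass to a subsequence along which $\mu^n$ converges weakly to some $\mu\in K$. Uniform convergence gives $u^n(\mu^n)-u(\mu^n)\to0$, and weak convergence gives $u(\mu^n)\to u(\mu)$.

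If an outcome $\nu$ had $u(\nu)>u(\mu)$ in every coordinate, then $u^n(\nu)>u^n(\mu^n)$ in every coordinate for large $n$, contrary to the choice of $\mu^n$. Thus $\mu$ is weakly efficient for $u$, and $u\in\mathcal B_{a,b,m}$. \qed

\end{document}
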